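\documentclass[10pt,leqno]{article}
\usepackage{a4}
\usepackage{amssymb,amsmath,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem*{TheoremA}{Theorem A}
\newtheorem*{PropositionB}{Proposition B}
\newtheorem*{TheoremC}{Theorem C}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}

\renewcommand\labelenumi{(\roman{enumi})}
\let\le\leqslant
\let\ge\geqslant
\newcommand*\NN{\mathbb{N}}
\newcommand*\ZZ{\mathbb{Z}}
\newcommand*\RR{\mathbb{R}}
\newcommand*\Z[1]{\mathbf{Z}^{#1}}
\newcommand*\W[1]{\mathbf{\Gamma}_{\!#1}}
\newcommand*\Sh{\mathcal{S}\mkern-3mu\mathit{h}}
\newcommand*\tq{\tilde q}

\title{Shells of cubic and Witt lattices\\ are rarely spherical $4$-designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Pache proved that all shells of the cubic and Witt lattices are spherical
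  $3$-designs, and checked up to norm $1200$ that this is best possible
  outside a few explicit families. We prove converse statements valid for
  every norm~$m$. The shell of norm $m$ of $\Z n$ is a $4$-design for no rank
  $n\ge4\pi\sqrt m-6$, for at most $3\log_2m$ even ranks, and for
  $O(m^{1/3}(\log m)^{4/3})$ ranks altogether. Related results hold for
  shadows, for Witt lattices, and for the lattices $\Z p\oplus L$.
\end{abstract}

\section*{Introduction}

A nonempty finite subset of a Euclidean sphere is a \emph{spherical
$t$-design} if it gives the same average as the sphere to every polynomial of
degree at most~$t$; the largest such $t$ is its \emph{strength}
\cite{DGS}. For the shells of a selfdual lattice, lower bounds on the strength
come from spaces of modular forms which are zero \cite{Venkov,Pache}. Upper
bounds are harder, since one has to show that certain Fourier coefficients of
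cusp forms are not zero. For the lattice $\mathbf E_8$, finding the strength of
all the shells would settle Lehmer's conjecture on the Ramanujan numbers.

\medskip

We write $\Lambda_m$ for the \emph{shell} of norm $m$ of $\Lambda$, that is,
the set of its vectors of squared length~$m$. We write $\Z n$ for the cubic
lattice, $\Sh(\Z n)=(\ZZ+\frac12)^n$ for its shadow, and $\W n=\mathbf D_n^+$
for the Witt lattice, where $n\equiv0\bmod4$. Shells are antipodal, so that a
shell is a $2s$-design if and only if it is a $(2s+1)$-design.

The main theorem of Pache \cite[Theorem~A]{Pache} covers two infinite series,
the cubic and the Witt lattices. It states that all their nonempty shells, and
those of their shadows, are $3$-designs. It also states that the shells of
$\W8$ are $7$-designs, and that the following shells are $5$-designs:
\begin{equation}\label{known}
  (\Z4)_{2a}\ \ (a\ge1),\qquad (\Z7)_{4^a(8b+3)}\ \ (a,b\ge0),\qquad
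  \Sh(\Z{16})_{4a+2}\ \ (a\ge1).
\end{equation}
This leaves two questions:
\begin{enumerate}
  \item[(1)] Given a rank $n$, for which norms is the strength exactly $3$?
  \item[(2)] Given a norm $m$, for which ranks is the strength exactly $3$?
\end{enumerate}

As far as we know, the only complete answer to Question~(1) is that of Bannai
and Miezaki \cite{BM}: no shell of $\Z2$ is a $4$-design. For the even shells
of $\Z4$, the next design condition is studied by congruences in \cite{HNT}.
Question~(2) has been answered by computer for $m\le1200$: there is no
$4$-design other than those listed above \cite[Propositions 26 and~29]{Pache};
see also \cite{HP}.

Our results bear on Question~(2) for all norms. Let $v$ denote the $2$-adic
valuation, and set
\[
  \delta(m):=\sum_{d\mid m,\ m/d\text{ odd}}d^3 .
\]

\begin{TheoremA}
  For $m\ge1$, let $E(m)$ be the set of ranks $n\ge2$ such that $(\Z n)_m$ is
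  a spherical $4$-design.
  \begin{enumerate}
    \item Every $n\in E(m)$ satisfies $n<4\pi\sqrt m-6$. In other words, the
      nonempty shells of $\Z n$ of norm $m\le(n+6)^2/16\pi^2$ have strength
      exactly~$3$.
    \item The set $E(m)$ contains at most $3\log_2m$ even integers. More
      precisely, if it contains any, then
      \[
        \sum_{n\in E(m),\ n\text{ even}}v(n)\ <\ v\bigl(\delta(m)\bigr).
      \]
    \item For $m\ge2$ we have $|E(m)|=O\bigl(m^{1/3}(\log m)^{4/3}\bigr)$,
      with an absolute constant.
  \end{enumerate}
\end{TheoremA}

Thus Claim~(i) leaves about $4\pi\sqrt m$ ranks undecided, and Claims (ii)
and~(iii) show that almost all of these give strength~$3$ as well. Claim~(ii)
has the following consequences.

\begin{PropositionB}\
  \begin{enumerate}
    \item For $X\ge3$, the number of pairs $(n,m)$ with $n$ even, $m\le X$ and
      $n\in E(m)$ is at least $\lfloor X/2\rfloor$, and is $O(X\log\log X)$.
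    \item If $m$ is an odd prime and $m\not\equiv7\bmod8$, then $E(m)$
      contains no even integer.
  \end{enumerate}
\end{PropositionB}

The first claim gives the order of magnitude of the exceptional set in even
rank up to a factor $\log\log X$. It implies that, if $N\to\infty$ and
$\log\log X=o(N)$, then for all but $o(N)$ of the even ranks $n\le N$, only
$o(X)$ of the shells of $\Z n$ of norm at most $X$ are $4$-designs.

Here are the corresponding statements for other lattices. Recall that every
selfdual lattice is of the form $\Z p\oplus L$, where $L$ has no vector of
norm~$1$.

\begin{TheoremC}\
  \begin{enumerate}
    \item Let $0<m\le(n+6)^2/16\pi^2$. When nonempty, the shell $\Sh(\Z n)_m$
      for $n\ge2$, and the shell $(\W n)_m$ for $n\equiv4\bmod8$, $n\ge12$,
      have strength exactly~$3$.
    \item For even $m\ge2$, there are $O\bigl((\log m)^2\bigr)$ ranks $n$ such
      that $(\W n)_m$ is a spherical $4$-design.
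    \item Let $L$ be a nonzero selfdual lattice of minimum at least~$2$. For
      $m\ge2$, there are $O_L(\log m)$ integers $p\ge1$ such that
      $\Z p\oplus L$ has even rank and its shell of norm $m$ is a spherical
      $2$-design.
  \end{enumerate}
\end{TheoremC}

The proofs treat the rank as a variable. The relevant Fourier coefficient is a
polynomial in~$n$, as are the coefficients of powers of Dedekind's eta function
(see \cite{HN} for their nonvanishing). This polynomial varies slowly in the
$2$-adic sense, so that a single nonzero value of moderate size limits the
number of its integral roots of the same parity. The principle is that of
Strassmann's theorem and Skolem's method \cite[Chap.~4]{Cassels}; interpolation
in the weight is familiar from \cite{Serre}. For even ranks, the nonzero value
is found in ``rank~$0$'', where the form becomes an Eisenstein series. For odd
ranks we produce it by a sum over the weights which isolates one cusp. Averages
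over the weight are applied to Poincar\'e series in \cite{CK}.

Theorem~A(i) comes from the leading term of the circle method at the turning
point of a Bessel function. It is the analogue of results on Poincar\'e series
due to Rankin \cite{Rankin}, Kimmel \cite{Kimmel}, Jenkins and Rouse
\cite{JR}, and Andersen, Donahey and Ellingford \cite{ADE}, the last three of
which have the same constant $1/16\pi^2$. Theorems A(i) and C(i) use Pache's
computations to start an induction; the other results use no computer.

We do not obtain the full converse, namely that \eqref{known} lists all the
$4$-designs among the shells of cubic lattices and of their shadows. Already
for $n=4$, this is the problem of Lehmer type asking whether all coefficients
of odd index of $q\prod_{j\ge1}(1-q^{2j})^{12}$ are nonzero. We also leave open
whether the bound $O(\log m)$ holds for odd ranks.

\medskip

Section~\ref{SectTheta} recalls what we need from \cite{Pache}.
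Sections \ref{SectTwoAdic} and~\ref{SectAxis} contain the $2$-adic and the
analytic tools. Sections \ref{SectEven} to~\ref{SectOdd} deal with cubic
lattices, Section~\ref{SectWitt} with Witt lattices, and
Section~\ref{SectOther} with the lattices $\Z p\oplus L$.

\part{General theory}

\section{Theta series and designs}\label{SectTheta}

Let $\NN=\{0,1,2,\dots\}$. For $\Im z>0$ we write $q^m=e^{i\pi mz}$, and
\begin{gather*}
  \theta_2=\sum_{j\in\ZZ+1/2}q^{j^2},\qquad
  \theta_3=\sum_{j\in\ZZ}q^{j^2},\qquad
  \theta_4=\sum_{j\in\ZZ}(-q)^{j^2},\\
  \Delta_8=\tfrac1{16}\theta_2^4\theta_4^4,\qquad \Phi=\theta_4^4-\theta_2^4 .
\end{gather*}
For the standard identities between these functions, such as
$\theta_3^4=\theta_2^4+\theta_4^4$, see \cite[Chap.~4, \S4.1]{CS}. Our main
objects are
\[
  F_n:=\Delta_8\theta_3^n=\sum_{m\ge1}a_m(n)\,q^m,\qquad
  G_n:=\tfrac1{16}\theta_3^4\theta_4^4\theta_2^n
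      =\sum_{m\in n/4+2\NN}b_m(n)\,q^m .
\]
We set $b_m(n)=0$ if $m\notin n/4+2\NN$. Since $\theta_3=1+2q+\cdots$, the
integer $a_m(n)$ is a polynomial in $n$ of degree exactly $m-1$.

\begin{Lemma}[{\cite[Lemmas 5, 24, 27 and Proposition~10]{Pache}}]\label{LemCrit}
  Let $n\ge2$. The sum of a homogeneous harmonic polynomial $P$ of degree $4$
  over a shell of norm $m$ is
  \begin{enumerate}
    \item $c(P)\,a_m(n)$ for $\Z n$;
    \item $c(P)\,b_m(n)$ for $\Sh(\Z n)$;
    \item $c(P)\bigl((1+(-1)^m)\,a_m(n)-b_m(n)\bigr)$ for $\W n$, $n\ge8$.
  \end{enumerate}
  In each case $c$ is a nonzero linear form independent of~$m$. Hence a
  nonempty shell is a $4$-design if and only if the factor following $c(P)$ is
  zero.
\end{Lemma}

(In case (iii), Pache's series is
$\theta_2^4\theta_3^4\theta_4^4(-\theta_2^{n-4}+\theta_3^{n-4}-\theta_4^{n-4})$,
which equals $16\bigl(F_n(z)+F_n(z+1)-G_n(z)\bigr)$.)

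The next lemma records the computations in
\cite[Propositions 26, 29 and their proofs]{Pache}.

\begin{Lemma}\label{LemNum}\
  \begin{enumerate}
    \item Apart from \eqref{known}, no shell of norm at most $1200$ of $\Z n$
      or $\Sh(\Z n)$, $n\ge2$, or of $\W n$, $n\ge12$, is a $4$-design.
    \item We have $a_m(n)>0$ for $n\ge408$, $1\le m\le1200$, and $b_m(n)>0$
      for $n\ge426$, $m\in n/4+2\NN$, $m\le n/4+1200$.
  \end{enumerate}
\end{Lemma}

Finally, let $\psi(q)=\sum_{j\ge0}q^{j(j+1)/2}$. We have
$\Delta_8=q\,\psi(-q)^8$, and Legendre's formula for sums of eight triangular
numbers (see \cite{ORW}) reads $q\,\psi(q)^8=\sum_{m\ge1}\delta(m)q^m$.
Therefore
\begin{equation}\label{legendre}
  a_m(0)=(-1)^{m-1}\delta(m),\qquad\text{with}\quad 0<\delta(m)<2m^3 .
\end{equation}

\section{Powers of $\theta_3$ modulo powers of $2$}\label{SectTwoAdic}

We denote by $\ZZ_{(2)}$ the ring of rational numbers with odd denominator.

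\begin{Lemma}\label{LemInterp}
  Let $B\in\ZZ[[q]]$ and $m\in\NN$. For $n\in\ZZ$, let $c(n)$ be the
  coefficient of $q^m$ in $B\,\theta_3^n$. Let $n_0,n_1,\dots,n_r$ be distinct
  integers of the same parity, with $r\ge1$. Then
  \[
    c(n_0)-\sum_{i=1}^r c(n_i)\prod_{\substack{1\le j\le r\\ j\ne i}}
       \frac{n_0-n_j}{n_i-n_j}
    \ \in\ 2\prod_{i=1}^r(n_i-n_0)\cdot\ZZ_{(2)} .
  \]
  In particular, if $c(n_1)=\dots=c(n_r)=0$ and $c(n_0)\ne0$, then
  \begin{equation}\label{budget}
    r\le\sum_{i=1}^rv(n_i-n_0)\le v\bigl(c(n_0)\bigr)-1 .
  \end{equation}
\end{Lemma}

\begin{proof}
  Rotation by a right angle acts freely on the nonzero vectors of $\Z2$, so
  that $\theta_3^2=1+4U$ with $U\in q\ZZ[[q]]$. Let $\beta_j\in\ZZ$ be the
  coefficient of $q^m$ in $B\,\theta_3^{n_0}U^j$. By the binomial theorem,
  $c(n_0+2x)=f(x)$ for all $x\in\ZZ$, where
  \[
    f(x)=\sum_{j=0}^m\frac{4^j\beta_j}{j!}\;x(x-1)\cdots(x-j+1).
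  \]
  Set $x_i=(n_i-n_0)/2$, and divide $f$ by the monic integral polynomial
  $W=\prod_{i=1}^r(x-x_i)$, say $f=Wg+f_0$ with $\deg f_0<r$. The quotient of
  $x(x-1)\cdots(x-j+1)$ by $W$ has integral coefficients, and is zero if $j<r$.
  Moreover $v(4^j/j!)\ge j+1$ for $j\ge1$. Hence
  $g\in2^{r+1}\ZZ_{(2)}[x]$, and
  \[
    f(0)-f_0(0)=W(0)\,g(0)\in2^{r+1}x_1\cdots x_r\,\ZZ_{(2)} .
  \]
  As $f_0$ is the Lagrange interpolation polynomial of $f$ at
  $x_1,\dots,x_r$, this is the first claim. The second one follows at once.
\end{proof}

\section{Theta functions near the real axis}\label{SectAxis}

From now on we write
\[
  z=u+iy,\qquad \xi=-iz=y-iu,\qquad \tq=e^{-\pi/\xi},
\]
so that $q=e^{-\pi\xi}$, and $\tq$ is the value of $q$ at $-1/z$. For any
$y>0$ we have
\begin{equation}\label{cauchy}
  2a_m(n)=\int_{-1}^1F_n\,e^{\pi m\xi}\,du,\qquad
  b_m(n)=\int_{-1/2}^{1/2}G_n\,e^{\pi m\xi}\,du,
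\end{equation}
where $m\in n/4+2\NN$ in the second formula. The transformation $z\mapsto-1/z$
gives, with $\varphi(q)=\sum_{j\in\ZZ}q^{j^2}$,
\begin{equation}\label{inversion}
  \begin{gathered}
  \theta_3(z)^2=\xi^{-1}\varphi(\tq)^2,\\
  F_n(z)=\xi^{-n/2-4}\,\tq\,\psi(-\tq)^8\varphi(\tq)^n,\qquad
  G_n(z)=\xi^{-n/2-4}\,\tq\,\psi(\tq)^8\varphi(-\tq)^n .
  \end{gathered}
\end{equation}
Away from $u=0$ we use the following description.

\begin{Lemma}\label{LemCusps}
  Let $y<\sqrt3/2$. There exist integers $c\ge1$ and $d$, a point $z'$ with
  \[
    Y:=\Im z'=y/|cz+d|^2\ge\sqrt3/2,
  \]
  a permutation $j\mapsto j'$ of $\{2,3,4\}$, and fourth roots of unity
  $\epsilon_j$, such that
  \[
    \theta_j(z)^2=\epsilon_j\,(cz+d)^{-1}\,\theta_{j'}(z')^2\qquad(j=2,3,4).
  \]
  If $c=1$ and $d$ is odd, then $3'=2$. Moreover
  $|\theta_2(z')|^2\le5e^{-\pi Y/2}$ and $|\theta_j(z')|^2\le1.3$ for all~$j$.
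  If $Y\ge2$, the constant $1.3$ can be replaced by $1.01$.
\end{Lemma}

\begin{proof}
  Let $z'=(az+b)/(cz+d)$ be an image of $z$ in the standard fundamental domain
  of $\mathrm{SL}(2,\ZZ)$. Then $c\ne0$, and we may assume $c\ge1$. The formula
  follows from the action of $z\mapsto z+1$ and $z\mapsto-1/z$ on the
  $\theta_j^2$. If $c=1$ and $d$ is odd, then $\theta_3(z)=\theta_4(z+d)$ and
  $z'=a-1/(z+d)$, hence $3'=2$. The bounds follow from
  $|\theta_2(z')|\le\theta_2(iY)\le\theta_3(iY)$ and
  $|\theta_3(z')|,|\theta_4(z')|\le\theta_3(iY)$, by summing the series.
\end{proof}

We also need three facts on Bessel functions. For $\nu,m,x,y>0$, the formulae
of Sonine and Schl\"afli \cite[\S6.2]{Watson} give
\begin{gather}
  \int_{\RR}\xi^{-\nu-1}\,\tq\,e^{\pi m\xi}\,du
     =2\pi\,m^{\nu/2}J_\nu(2\pi\sqrt m),\label{sonine}\\
  \Bigl|J_\nu(x)-\frac1{2\pi}\int_{-\pi}^{\pi}e^{i(\nu\phi-x\sin\phi)}\,d\phi\Bigr|
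     \le\frac1\pi\int_0^\infty e^{-x\sinh t-\nu t}\,dt\le\frac1x .\label{schlafli}
\end{gather}
For $\nu\ge3$ and $0<x\le\nu$, we have \cite[Lemma~11]{ADE}
\begin{equation}\label{lower}
  J_\nu(x)\ge0.44\,\nu^{-1/3}(x/\nu)^\nu .
\end{equation}

\part{Application to some selfdual lattices}

\section{The cubic lattices of even rank}\label{SectEven}

\begin{proof}[Proof of Theorem A\textup{(ii)}]
  By Lemma~\ref{LemCrit}, we have $a_m(n)=0$ for $n\in E(m)$. Apply
  \eqref{budget} with $B=\Delta_8$ and $n_0=0$. By \eqref{legendre}, any
  $r\ge1$ distinct even roots $n_1,\dots,n_r$ of $a_m$ satisfy
  \begin{equation}\label{evenroots}
    r\le\sum_{i=1}^rv(n_i)\le v\bigl(\delta(m)\bigr)-1<3\log_2m .
  \end{equation}
  This proves both statements.
\end{proof}

\begin{Remark}
  The middle inequality of \eqref{evenroots} can be an equality, as is shown by
  $a_2(n)=2(n-4)$ and $a_3(n)=2(n-2)(n-7)$.
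\end{Remark}

\begin{proof}[Proof of Proposition B]
  (i) The lower bound comes from $n=4$ in \eqref{known}. The function $\delta$
  is multiplicative, so that by \eqref{evenroots} the number of pairs is at
  most
  \[
    \sum_{m\le X}v\bigl(\delta(m)\bigr)\le
    X\sum_{\ell^e\le X}\frac{v(\delta(\ell^e))}{\ell^e},
  \]
  where $\ell^e$ runs over prime powers. By \eqref{legendre}, the terms with
  $e\ge2$ or $\ell=2$ have a bounded sum. For an odd prime $\ell$ we have
  $v(\delta(\ell))=v(\ell^3+1)=v(\ell+1)$. The Brun--Titchmarsh inequality and
  partial summation give
  \[
    \sum_{2<\ell\le X}\frac{v(\ell+1)}\ell
    =\sum_{k\ge1}\ \sum_{\substack{\ell\le X\\ \ell\equiv-1\bmod2^k}}\frac1\ell
    \ll\sum_{k\ge1}\frac{\log\log X}{2^k}\ll\log\log X .
  \]

  (ii) If $m\equiv1\bmod4$, then $v(\delta(m))=1$, and $a_m$ has no even root
  by \eqref{evenroots}. If $m\equiv3\bmod8$, then $v(\delta(m))=2$, and $a_m$
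  has at most one even root. In that case $(\Z2)_m$ is empty, so that
  $a_m(2)=0$ by Lemma~\ref{LemCrit}, whereas $2\notin E(m)$.
\end{proof}

\section{The cubic lattices of large rank and their shadows}\label{SectLarge}

Set $T(n)=(n+6)^2/16\pi^2$. We first treat the norms just below $T(n)$.

\begin{Lemma}\label{LemTurning}
  Let $n\ge430$ and $T(n-1)<m\le T(n)$. Then $a_m(n)>0$ if $m\in\NN$, and
  $b_m(n)>0$ if $m\in n/4+2\NN$.
\end{Lemma}

\begin{proof}
  Set $\nu=n/2+3$, $w=\nu+1$ and $x=2\pi\sqrt m$. The hypotheses are that
  $\nu\ge218$ and $\nu-\frac12<x\le\nu$. In \eqref{cauchy} we choose
  $y=1/\sqrt m<0.029$, so that $|e^{\pi m\xi}|=e^{x/2}$. We compare both
  integrals with the integral \eqref{sonine}. By \eqref{lower}, and since
  $(x/\nu)^\nu\ge\frac12$ and $y\ge2\pi/\nu$, the value of the latter is
  \begin{equation}\label{main}
    2\pi y\,J_\nu(x)\,y^{-w}>8\,\nu^{-4/3}\,y^{-w}.
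  \end{equation}

  \emph{The range $|u|\le\sqrt3\,y$.} Let $t=y^2/|\xi|^2\in[\frac14,1]$. Then
  $\rho:=|\tq|=e^{-xt/2}$, and $n\rho<10^{-8}$. By \eqref{inversion}, both
  $F_n$ and $G_n$ are of the form $\xi^{-w}\tq\,(1+\epsilon)$ with
  \[
    |\epsilon|\le\psi(\rho)^8\varphi(\rho)^n-1\le(1-\rho)^{-2n-8}-1\le3n\rho .
  \]
  As $|\xi|^{-w}=y^{-w}t^{w/2}\le y^{-w}t^{x/2}$, the error in the integrand is
  at most
  \[
    3n\,y^{-w}\bigl(te^{1-2t}\bigr)^{x/2}\le3n\,2^{-x/2}\,y^{-w}.
  \]

  \emph{The rest of the integrals \eqref{cauchy}.} We claim that
  $|\theta_3(z)|^2\le0.505/y$ for $\sqrt3\,y\le|u|\le1$, and that
  $|\theta_2(z)|^2\le0.505/y$ for $\sqrt3\,y\le|u|\le\frac12$. Use
  Lemma~\ref{LemCusps}. If $|cz+d|\ge2y$, then $|\theta_j(z)|^2$ is at most
  $1.01/(2y)$ when $Y\ge2$, and at most $1.3\,(2/y)^{1/2}<0.505/y$ when $Y<2$.
  If $|cz+d|<2y$, then $c=1$ and $|u+d|<\sqrt3\,y$. This forces $d=\pm1$ and
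  $|u|>\frac12$, so that only $\theta_3$ is concerned. Then $3'=2$ and
  $Y>1/(4y)>8$, whence $|\theta_3(z)|^2\le5e^{-4\pi}/y$. This proves the claim.

  The factors $\Delta_8$ and $\theta_3^4\theta_4^4/16$ are bounded by
  $\theta_3(iy)^8/16=y^{-4}\theta_3(i/y)^8/16\le y^{-4}/15$. In the present
  range, the integrands of \eqref{cauchy} are therefore at most
  \[
    \tfrac1{15}\,(0.505)^{\nu-3}\,e^{\nu/2}\,y^{-w}\le0.52\,e^{-0.18\nu}\,y^{-w}.
  \]

  \emph{The rest of the integral \eqref{sonine}.} For $|u|\ge\sqrt3\,y$ we have
  $|\xi|\ge2y$ and $|\tq|\le1$. This range contributes at most
  \[
    e^{x/2}(2y)^{2-w}\int_\RR\frac{du}{|\xi|^2}
      =2\pi y\,2^{-\nu}e^{x/2}\,y^{-w}\le0.19\,e^{-0.18\nu}\,y^{-w}.
  \]

  The three errors add up to less than $2e^{-0.18\nu}y^{-w}$. For $\nu\ge218$
  this is smaller than the right-hand side of \eqref{main}.
\end{proof}

The remaining norms are reached by the monotonicity argument of
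\cite[Lemma~18]{Pache}.

\begin{Proposition}\label{PropPositive}
  Let $n\ge429$ and $0<m\le T(n)$. Then $a_m(n)>0$ if $m\in\NN$, and $b_m(n)>0$
  if $m\in n/4+2\NN$.
\end{Proposition}

\begin{proof}
  For $n=429$ this follows from Lemma~\ref{LemNum}(ii), since $T(429)<1200$.
  Let $n\ge430$, and assume the statement for $n-1$. If $m>T(n-1)$, apply
  Lemma~\ref{LemTurning}. Otherwise, use $F_n=F_{n-1}\theta_3$ and
  $G_n=G_{n-1}\theta_2$. The series $\theta_2$ and $\theta_3$ have nonnegative
  coefficients, and so do $F_{n-1}$ and $G_{n-1}$ up to the exponent~$m$. Hence
  $a_m(n)\ge a_m(n-1)>0$ and $b_m(n)\ge2\,b_{m-1/4}(n-1)>0$ respectively.
\end{proof}

\begin{proof}[Proof of Theorem A\textup{(i)}, and of Theorem C\textup{(i)} for shadows]
  For $n\ge429$, combine Proposition~\ref{PropPositive} with
  Lemma~\ref{LemCrit}. For $n<429$ we have $T(n)<1200$, and
  Lemma~\ref{LemNum}(i) applies. None of the shells \eqref{known} lies in our
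  range, because $T(4)<2$, $T(7)<3$ and $T(16)<6$.
\end{proof}

\section{The cubic lattices of odd rank}\label{SectOdd}

To apply Lemma~\ref{LemInterp} to odd ranks, we need an odd $n_0$ with
$a_m(n_0)\ne0$, and as small as possible. The value $n_0\approx4\pi\sqrt m$
given by the previous section is too large to be of use.

\begin{Proposition}\label{PropAnchor}
  For every sufficiently large $m$, there exists an odd positive integer
  $n_0=O\bigl((m\log m)^{1/3}\bigr)$ such that $a_m(n_0)\ne0$.
\end{Proposition}

\begin{proof}
  We construct a linear combination $H$ of the $F_n$, with $n$ odd, whose
  coefficient of $q^m$ is determined by the single cusp~$0$. All implied
  constants are absolute.

  \smallskip
  \emph{Step 1: the choice of $H$.} Let $x=2\pi\sqrt m$ and
  $K=(10^4x^2\log x)^{1/3}$. For an integer $k\in[K,2K]$, define $\eta$ and
  $\alpha\in(0,\pi/2)$ by $\eta=\cos\alpha=2k/x$. As $k$ runs through this
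  interval, $\tan\alpha=(x^2/4k^2-1)^{1/2}$ decreases in steps of size
  $O(x/K^2)=o(1)$, by a total amount which tends to infinity with~$m$. We can
  therefore fix $k$ such that $\tan\alpha$ is at distance at least $\frac14$
  from~$\ZZ$. Set
  \[
    \omega=e^{i\alpha},\qquad
    h(s)=s^k\Bigl(\frac{1+\bar\omega s}2\Bigr)^{2k}=\sum_{l=k}^{3k}h_ls^l,\qquad
    h^+(r)=\sum_l|h_l|r^l=r^k\Bigl(\frac{1+r}2\Bigr)^{2k},
  \]
  and
  \[
    S=\theta_3^2/\sqrt m,\qquad H=F_1\,h(S)=\sum_lh_l\,m^{-l/2}F_{2l+1}.
  \]
  It suffices to show that $I:=\int_{-1}^1He^{\pi m\xi}\,du$ is not zero, for
  then $a_m(n_0)\ne0$ for some odd $n_0\le6k+1$. We integrate on the line
  $y=\eta/\sqrt m$. On this line $|e^{\pi m\xi}|=e^k$, and $y\ge1/m$.

  We use three inequalities:
  \begin{align}
    h^+(r)\,e^k&\le10^{-k} &&(0\le r\le\tfrac1{10}),\label{hsmall}\\
    h^+(r)\,e^{k(1-r^2)}&\le1 &&(r\ge0),\label{hmax}\\
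    |h(s)|\,e^{k(1-|s|^2)}&\le\exp\bigl(-k\,|s^{-1}-\bar\omega|^2/121\bigr)
        &&(|s|\ge\tfrac1{10}).\label{hpeak}
  \end{align}
  The first one is immediate. The function
  $\log r+2\log\frac{1+r}2+1-r^2$ vanishes with its derivative at $r=1$, and
  its second derivative is less than $-2$. It is thus at most $-(r-1)^2$, which
  gives \eqref{hmax}. For $s=\omega re^{i\phi}$ we have
  $|1+\bar\omega s|^2=(1+r)^2-4r\sin^2(\phi/2)$. Hence the left-hand side of
  \eqref{hpeak} is at most the $k$th power of
  \[
    \exp\Bigl(-(r-1)^2-\frac{4r\sin^2(\phi/2)}{(1+r)^2}\Bigr)
    \le\exp\Bigl(-\frac{|s-\omega|^2}{(1+r)^2}\Bigr)
    =\exp\Bigl(-\frac{r^2\,|s^{-1}-\bar\omega|^2}{(1+r)^2}\Bigr),
  \]
  and \eqref{hpeak} follows.

  \smallskip
  \emph{Step 2: for $13/\sqrt m\le|u|\le1$ we have $|H|\,e^k=O(1)$.}
  If $|S|\le\frac1{10}$, this follows from \eqref{hsmall} and from
  $|F_1|\le\theta_3(iy)^9\ll m^{9/2}$. Assume that $|S|>\frac1{10}$. With the
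  notation of Lemma~\ref{LemCusps}, set
  \[
    s=\frac{\epsilon_3}{\sqrt m\,(cz+d)},\qquad r=|s|,\qquad\text{so that}\quad
    S=s\,\theta_{3'}(z')^2,\qquad\pi Y=kr^2 .
  \]
  As $|\theta_{3'}(z')|^2\le1.3$, we have $r>\frac1{13}$. If $3'=2$, then
  $|S|\le5re^{-kr^2/2}\ll k^{-1/2}$, which is impossible for large~$m$. Thus
  $3'\ne2$, and one of $2'$, $4'$ is equal to~$2$. It follows that
  \[
    S=s\bigl(1+O(e^{-kr^2})\bigr),\qquad
    |F_1|\ll|cz+d|^{-9/2}e^{-kr^2}\le m^{9/2}e^{-kr^2}.
  \]
  In particular $k|S|^2=kr^2+O(1)$ and $S^{-1}=s^{-1}+O(e^{-k/169})$. By
  \eqref{hpeak},
  \begin{equation}\label{minor}
    |H|\,e^k\ll m^{9/2}\exp\bigl(-k\,|S^{-1}-\bar\omega|^2/121\bigr).
  \end{equation}

  We have $c\ge2$. Indeed, if $c=1$, then $d$ is even because $3'\ne2$, and
  $|z+d|<13/\sqrt m$ because $r>\frac1{13}$; this contradicts the hypothesis
  on~$u$. Now $\sqrt m\,(cz+d)$ has imaginary part $c\eta$, so that either the
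  real or the imaginary part of $s^{-1}$ is $\pm c\eta$. On the other hand
  $\bar\omega=\eta-i\eta\tan\alpha$. Since $c\ge2$, and by the choice of~$k$,
  we obtain $|s^{-1}-\bar\omega|\ge\eta/4$, and hence
  $|S^{-1}-\bar\omega|\ge\eta/5$. Finally
  $k\eta^2=4k^3/x^2\ge4\cdot10^4\log x$. The right-hand side of \eqref{minor}
  is therefore at most $m^{9/2}x^{-13}=O(1)$.

  \smallskip
  \emph{Step 3: the cusp $0$.} Let now $s=1/(\sqrt m\,\xi)$, $r=|s|$, and
  $H_0=\xi^{-9/2}\,\tq\,h(s)$. Note that $|\tq|=e^{-kr^2}$. For
  $|u|\le13/\sqrt m$ we have $r\ge\frac1{14}$, and \eqref{inversion} gives
  $S=s(1+O(|\tq|))$ and $F_1=\xi^{-9/2}\tq\,(1+O(|\tq|))$. Since $h$ has degree
  $3k$, we deduce from \eqref{hmax} that
  \[
    |H-H_0|\,e^k\ll m^{9/2}\,h^+(r)\,e^{k(1-r^2)}\,k\,|\tq|
      \le m^{9/2}\,k\,e^{-k/196}=O(1).
  \]
  For $|u|\ge13/\sqrt m$ we have $r\le\frac1{13}$, and
  $|H_0|\,e^k\le|\xi|^{-9/2}10^{-k}$ by \eqref{hsmall}. Together with Step~2
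  and \eqref{sonine}, this shows that
  \begin{equation}\label{besselsum}
    I=\int_\RR H_0\,e^{\pi m\xi}\,du+O(1)
     =2\pi\,m^{7/4}\sum_lh_l\,J_{l+7/2}(x)+O(1).
  \end{equation}

  \smallskip
  \emph{Step 4: the sum of Bessel functions.} As $\sum_l|h_l|=1$, formula
  \eqref{schlafli} gives
  \[
    2\pi\sum_lh_l\,J_{l+7/2}(x)
     =\int_{-\pi}^\pi h(e^{i\phi})\,e^{i(7\phi/2-x\sin\phi)}\,d\phi+O(1/x).
  \]
  Set $\phi=\alpha+t$, and recall that $x\cos\alpha=2k$. Up to a constant
  factor of modulus~$1$, the integrand is $\cos^{2k}(t/2)\,e^{i\chi(t)}$, where
  \begin{align*}
    \chi(t)&=x\sin\alpha\,(1-\cos t)+2k\,(t-\sin t)+\tfrac72t\\
           &=\tfrac12\,x\,t^2\sin\alpha+O\bigl(|t|+k|t|^3+xt^4\bigr).
  \end{align*}
  The range $-\pi-\alpha\le t\le-\pi$ contributes $O(2^{-k})$. For $|t|\le\pi$
  we have
  \[
    0\le e^{-kt^2/4}-\cos^{2k}(t/2)\ll kt^4e^{-kt^2/4}.
  \]
  Thus, up to the same constant factor, the integral is
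  \[
    \int_\RR e^{-(k-2ix\sin\alpha)t^2/4}\,dt+O\bigl(k^{-1}+xk^{-5/2}\bigr).
  \]
  The Gaussian integral has modulus
  $2\sqrt\pi\,|k-2ix\sin\alpha|^{-1/2}\gg x^{-1/2}$. The error is
  $O(x^{-2/3})$, since $k\ge x^{2/3}$. By \eqref{besselsum} we obtain
  $|I|\gg m^{3/2}$ for large~$m$, and in particular $I\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem A\textup{(iii)}]
  Since $a_m$ has at most $m-1$ roots, we may assume that $m$ is large. Let
  $n_0$ be as in Proposition~\ref{PropAnchor}. By \eqref{legendre}, and since
  $\Z{n_0}$ has at most $(2\sqrt m+1)^{n_0}$ vectors of norm at most~$m$,
  \[
    0<|a_m(n_0)|\le2m^3\,(2\sqrt m+1)^{n_0}.
  \]
  By \eqref{budget}, the number of odd roots of $a_m$ is at most
  $\log_2|a_m(n_0)|$, which is $O(n_0\log m)=O\bigl(m^{1/3}(\log m)^{4/3}\bigr)$.
  The even roots were counted in \eqref{evenroots}.
\end{proof}

\begin{Remark}
  The same proof shows that $|E(m)|=O(\log m)$ for all $m\ge2$ such that one
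  of $a_m(1)$, $a_m(3)$, $a_m(5)$, $a_m(7)$ is not zero.
\end{Remark}

\section{The Witt lattices}\label{SectWitt}

\begin{proof}[Proof of Theorem C\textup{(i)} for Witt lattices]
  For $n<429$, apply Lemma~\ref{LemNum}(i). Let $n\ge429$ with
  $n\equiv4\bmod8$, so that all exponents of $G_n$ are odd. The factor in
  Lemma~\ref{LemCrit}(iii) is then $2a_m(n)$ for $m$ even, and $-b_m(n)$ for
  $m$ odd. A vector of $\W n$ of odd norm lies in $(\ZZ+\frac12)^n$, so that its
  norm lies in $n/4+2\NN$. Proposition~\ref{PropPositive} shows that the factor
  is not zero in either case.
\end{proof}

\begin{proof}[Proof of Theorem C\textup{(ii)}]
  Let $m$ be even, and set $V=v(\delta(m))$, so that $3\le V\ll\log m$. Suppose
  that $n\ge8$ and that $(\W n)_m$ is a $4$-design. By Lemma~\ref{LemCrit} we
  have $2a_m(n)=b_m(n)$. If $n>4m$, then $b_m(n)=0$, and $n$ is a root of $a_m$.
  By \eqref{evenroots}, this happens for fewer than $V$ ranks.

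  In any case $2^{n-4}$ divides $b_m(n)$, because
  $\theta_2\in2q^{1/4}\ZZ[[q]]$; hence $v(a_m(n))\ge n-5$. Set
  $M=\log_2(4m)$, and suppose that there are $V$ such ranks $n_1,\dots,n_V$
  with $5+VM<n_i\le4m$. We have $v(n_j)\ge2$, and $v(n_i-n_j)<M$ for $i\ne j$.
  Apply the first claim of Lemma~\ref{LemInterp} with $B=\Delta_8$ and $n_0=0$.
  Each term of the sum has valuation greater than
  \[
    VM+(V-1)(2-M)=M+2(V-1)>V,
  \]
  and $2n_1\cdots n_V$ has valuation greater than $V$ as well. Therefore
  $v(a_m(0))>V$, which contradicts \eqref{legendre}. So the total number of
  ranks is at most $2V+5+VM=O\bigl((\log m)^2\bigr)$.
\end{proof}

\section{Other selfdual lattices}\label{SectOther}

Let $L$ be a selfdual lattice of rank $N\ge1$ and of minimum at least~$2$. By
\cite[Proposition~13 and its proof]{Pache}, its theta series is of the form
\[
  \Theta_L=\sum_{i=0}^kc_i\,\Delta_8^i\,\theta_3^{N-8i},\qquad
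  k\ge1,\quad c_k\ne0 .
\]
Let $D=q\,d/dq$, and set
\[
  R:=N\,\Theta_L\,\frac{D\theta_3}{\theta_3}-D\Theta_L=2Nq+\cdots\ \in\ \ZZ[[q]].
\]
We denote by $c_m(p)$ the coefficient of $q^m$ in $R\,\theta_3^p$. It is a
polynomial in $p$ of degree exactly $m-1$. The role of rank $0$ is now played
by $p_0:=8k-N$.

\begin{Lemma}\label{LemTower}
  For $m$ sufficiently large, $|c_m(p_0)|$ lies between two positive constant
  multiples of $m^{4k+1}$, the constants depending only on~$L$.
\end{Lemma}

\begin{proof}
  The function $\lambda=\theta_2^4/\theta_3^4$ satisfies the classical equation
  $D\lambda=\theta_4^4\lambda$. Hence $t:=\Delta_8/\theta_3^8=\lambda(1-\lambda)/16$
  satisfies $Dt=\Phi t$. Since $R=-\theta_3^N\,D(\Theta_L/\theta_3^N)$, we
  obtain
  \[
    R\,\theta_3^{p_0}=-\Phi\sum_{i=1}^ki\,c_i\,\Delta_8^i\,\theta_3^{8(k-i)}.
  \]
  This is a modular form of weight $\kappa=4k+2\ge6$ for $\Gamma(2)$. It
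  vanishes at the cusps $\infty$ and $0$, as $\Delta_8$ does. It does not
  vanish at the cusp $1$, where $\theta_3$ vanishes but $\Phi$ and $\Delta_8$
  do not. It is therefore the sum of a cusp form and of a nonzero multiple of
  $\sum_{c,d\text{ odd}}(cz+d)^{-\kappa}$. This Eisenstein series is a nonzero
  multiple of
  \[
    \sum_{m\ge1}(-1)^m\Bigl(\sum_{d\mid m,\ m/d\text{ odd}}d^{\kappa-1}\Bigr)q^m .
  \]
  The inner sum lies between $m^{\kappa-1}$ and $2m^{\kappa-1}$, whereas the
  coefficients of a cusp form are $O(m^{\kappa/2})$ by Hecke's bound.
\end{proof}

\begin{proof}[Proof of Theorem C\textup{(iii)}]
  The polynomial $P(x_1,x_2)=N|x_1|^2-p\,|x_2|^2$ on $\RR^p\oplus\RR^N$ is
  harmonic. The theta series of $\Z p\oplus L$ weighted by $P$ is
  \[
    N\,\Theta_L\,D(\theta_3^p)-p\,\theta_3^p\,D\Theta_L=p\,R\,\theta_3^p .
  \]
  So, if the shell of norm $m$ is a $2$-design, then $c_m(p)=0$. There are at
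  most $m-1$ such integers $p$, and we may assume that $m$ is large. If $p+N$
  is even, then $p$ has the parity of~$p_0$. By \eqref{budget} and
  Lemma~\ref{LemTower}, the number of these $p$ is at most
  $\log_2|c_m(p_0)|=O_L(\log m)$.
\end{proof}

\end{document}
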